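\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\fG}{\mathfrak G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ran}{r_{\mathrm{an}}}

\title{Chebyshev's bias and unbounded rank without linear independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiorilli showed that highly biased elliptic curve prime number races force the analytic
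rank to be unbounded, provided that the zeros of $L(E,s)$ are linearly independent.
We prove two such theorems with no hypothesis on the independence or the multiplicity
of the zeros. Under the Riemann Hypothesis alone, the rank tends to infinity along any
sequence of curves whose races have logarithmic density $1-O(1/\log N_E)$. If the bias
is measured by area, then no rate is needed, and the Riemann Hypothesis becomes a
conclusion once a real zero is excluded. We also obtain Fiorilli's full equivalence
between large rank and extreme bias when only a positive proportion of the variance
comes from independent zeros.
\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$ of conductor $N_E$, and let $a_p(E)$ be the $p$-th
coefficient of $L(E,s)$, so that $a_p(E)=p+1-\#E(\mathbb F_p)$ for $p\nmid N_E$. By
modularity,
$$\Lambda(E,s)=N_E^{s/2}(2\pi)^{-s}\Gamma(s)L(E,s)$$
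is entire of order one and satisfies $\Lambda(E,s)=\pm\Lambda(E,2-s)$. Its order of
vanishing at $s=1$ is the analytic rank $\ran(E)$. Predictions on the size of the rank
disagree. The model of \cite{PPVW} suggests that it is bounded. Ulmer \cite{Ul} predicts
the maximal order $\log N_E/\log\log N_E$, and Farmer, Gonek and Hughes \cite{FGH} predict
$\sqrt{\log N_E\log\log N_E}$. The last two predictions imply the following conjecture,
formulated in \cite{Fi}.

\begin{conjecture}\label{conj}
The quotient $\ran(E)/\sqrt{\log N_E}$ is unbounded.
\end{conjecture}

Following Mazur \cite{Maz}, Sarnak \cite{Sar} related the rank to a bias in the sign of
$$S(t):=-\sum_{p\le t}\frac{a_p(E)}{\sqrt p},$$
analogous to Chebyshev's bias for primes in progressions \cite{RS}. Let
$\underline\delta(E)$ and $\overline\delta(E)$ be the lower and upper logarithmic densities
of $\{t:S(t)\ge0\}$. Let $\beta_E\ge1$ be the supremum of the real parts of the zeros of
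$L(E,s)$. The Riemann Hypothesis for $L(E,s)$ is the statement $\beta_E=1$, and ECRH is
this statement for all $E$. Fiorilli \cite{Fi} used two further hypotheses.

\smallskip\noindent\textbf{Hypothesis BM} (Bounded Multiplicity): \emph{The multiplicities
of the non-real zeros of $L(E,s)$ are bounded independently of $E$.}

\smallskip\noindent\textbf{Hypothesis LI($E$)} (Linear Independence): \emph{The line
$\Re s=\beta_E$ contains a zero, and the nonnegative ordinates of the zeros $s\ne1$ on
this line, listed with multiplicity, are linearly independent over $\Q$.}

\smallskip
His main result is a conditional equivalence. Under ECRH and BM, Conjecture \ref{conj}
implies $\sup_E\underline\delta(E)=1$ \cite[Theorem 1.2]{Fi}. Conversely, if
$\overline\delta(E_n)\to1$ along curves of growing conductor satisfying LI($E_n$), then the
Riemann Hypothesis holds for $L(E_n,s)$ for large $n$, and Conjecture \ref{conj} is true
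\cite[Theorems 1.5 and 1.7]{Fi}.

The converse rests on a central limit theorem, and this is where LI is used. Martin and Ng
\cite{MN} and Devin \cite{De} weakened LI in the study of a fixed race, asking only that
certain zeros be independent of all the others. Hayani \cite{Ha} dispensed with LI for a
differently weighted race between residue classes. For $S(t)$, the Riemann Hypothesis
alone gives $\overline\delta(E)<1$ for each curve (\cite[Theorem 1.2]{Fi},
\cite[Theorem 2.5]{De}). To our knowledge, no converse theorem has been proved without LI.
Our first result is such a theorem.

\begin{theorem}[Highly biased races $\Rightarrow$ unbounded rank]\label{thm density}
Let $E_n$ be elliptic curves over $\Q$ with $N_{E_n}\to\infty$, and assume the Riemann
Hypothesis for each $L(E_n,s)$. If
$$1-\overline\delta(E_n)\ll\frac1{\log N_{E_n}},$$
then $\ran(E_n)\to\infty$.
\end{theorem}

\begin{remark}
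Equivalently, under ECRH we have $(1-\overline\delta(E))\log N_E\to\infty$ as
$N_E\to\infty$ through curves of bounded rank. This is a uniform version of the inequality
$\overline\delta(E)<1$. Under ECRH and LI, Hoeffding's inequality gives
$1-\underline\delta(E)\le\exp(-c\,\ran(E)^2/\log N_E)$, so the curves predicted by Ulmer
would satisfy the hypothesis of the theorem.
\end{remark}

The rate can be removed if each moment of the race is weighted by the size of the lead.
Write $x_\pm=\max(\pm x,0)$, let $\cE(y):=ye^{-y/2}S(e^y)$ be the usual normalization of
the race, and put
$$\alpha(E):=\liminf_{Y\to\infty}
\frac{\int_0^Y\cE(y)_+\,dy}{\int_0^Y|\cE(y)|\,dy}.$$
Of the area between the graph of $\cE$ and the axis, this is the proportion lying above the
axis. We now need only the following hypothesis, which follows both from the Riemann
Hypothesis and from LI($E$).

\smallskip\noindent\textbf{Hypothesis NR($E$)} (No Real zero): \emph{If $\beta_E>1$, then
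$L(E,\beta_E)\ne0$.}

\begin{theorem}[Bias in area $\Rightarrow$ Riemann Hypothesis and unbounded rank]
\label{thm area}
Let $E_n$ be elliptic curves over $\Q$ satisfying \emph{NR($E_n$)}. If $\alpha(E_n)\to1$,
then the Riemann Hypothesis holds for $L(E_n,s)$ for all large $n$, and
$\ran(E_n)\to\infty$.
\end{theorem}

The hypotheses of Fiorilli's forward theorem therefore give implications in both
directions.

\begin{corollary}\label{cor}
Under ECRH and BM,
$$\text{Conjecture \ref{conj}}\ \Longrightarrow\ \sup_E\alpha(E)=1
\ \Longrightarrow\ \sup_E\ran(E)=\infty.$$
\end{corollary}

To recover the growth rate in Conjecture \ref{conj} we use some independence. For real
$\gamma$, let $m(\gamma)$ be the order of vanishing of $L(E,s)$ at $\beta_E+i\gamma$, and
put $\rho_\gamma=\beta_E-\frac12+i\gamma$.

\smallskip\noindent\textbf{Hypothesis WI($E,\kappa$)} (Weak Independence): \emph{The line
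$\Re s=\beta_E$ contains a zero, NR($E$) holds, and there is a $\Q$-linearly independent
set $\cD\subset\{\gamma>0:m(\gamma)\ge1\}$ with}
$$\sum_{\gamma\in\cD}\frac1{|\rho_\gamma|^2}\ge
\kappa\sum_{\gamma>0}\frac{m(\gamma)^2}{|\rho_\gamma|^2}.$$
Hypothesis LI($E$) is the case $\kappa=1$. In contrast with \cite{MN,De}, the remaining
ordinates may be arbitrary rational combinations of those in $\cD$.

\begin{theorem}[Large rank $\Leftrightarrow$ arbitrarily biased races]\label{thm equiv}
Fix $0<\kappa\le1$, and let $E_n$ satisfy \emph{WI($E_n,\kappa$)}, with
$N_{E_n}\to\infty$. Each of the conditions $\overline\delta(E_n)\to1$,
$\underline\delta(E_n)\to1$ and $\alpha(E_n)\to1$ is equivalent to the following: the
Riemann Hypothesis holds for $L(E_n,s)$ for all large $n$, and
$\ran(E_n)/\sqrt{\log N_{E_n}}\to\infty$.
\end{theorem}

\begin{remark}
One would like Fiorilli's equivalence under ECRH alone, and we do not prove this. Appendix
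\ref{appendix} shows that it does not follow from the information on the zeros that we
use. With that information, the rate in Theorem \ref{thm density} is best possible up to a
power of $\log\log N_E$, no growth rate in terms of $N_E$ can be added to Theorem
\ref{thm area}, and BM cannot be dropped from the forward direction. Our proofs of Theorems
\ref{thm density} and \ref{thm area} use compactness and give no explicit bounds. They also
depend on the Gamma factor. Over function fields, Cha, Fiorilli and Jouve
\cite[\S1.2]{CFJ} found curves whose race is eventually always positive, so the analogue of
Theorem \ref{thm area} is false there.
\end{remark}

\section{Proof of the sufficient condition for the density (Theorem \ref{thm density})}

Here is the plan. The race has a limiting distribution, given by a random variable $X_E$ of
mean $2\ran(E)-1$. If the rank is bounded and the race is very biased, then $\E|X_E|$ is
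bounded. This is not yet a contradiction, since it can happen when most zeros lie in an
arithmetic progression. Using Cohen's idempotent theorem, we show that near the real axis
the zeros must form a signed sum of boundedly many progressions, apart from boundedly many
points. The inequality of McGehee, Pigno and Smith extends this description to all heights.
The progressions affect $X_E$ only on a small set. The remaining zeros have to account for
the Gamma factor, and as in Littlewood's classical argument (see \cite[Theorem 1.2]{RS}) this
produces negative values. These zeros are few, so the negative values recur with a
frequency that does not depend on the conductor.

Let $\Omega\supset\R$ be the Bohr compactification of $\R$, with Haar probability measure
$\P$. Its characters $\chi_t$, $t\in\R$, extend the functions $y\mapsto e^{ity}$. For
$h\in L^1(\R)$ and $f\in L^1(\Omega)$ we write
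$$\hat h(t)=\int_\R h(u)e^{-itu}\,du,\qquad
(f*h)(\omega)=\int_\R f(\omega-u)h(u)\,du.$$
Then $\chi_t*h=\hat h(t)\chi_t$ and $\|f*h\|_1\le\|f\|_1\|h\|_1$. Define the real-valued
function
$$X_E:=-\one_{\beta_E=1}+\sum_{\gamma\in\R}\frac{m(\gamma)}{\rho_\gamma}\chi_\gamma
\in L^2(\Omega).$$

\begin{lemma}\label{lem explicit}
Assume that $L(E,s)$ has a zero on $\Re s=\beta_E$. Then
$$\P[X_E<0]\le1-\overline\delta(E)\le1-\underline\delta(E)\le\P[X_E\le0].$$
If $\beta_E=1$, then $\E X_E=2\ran(E)-1$ and $1-\alpha(E)=\E(X_E)_-/\E|X_E|$.
\end{lemma}

\begin{proof}
Let $X^{(U)}$ be the series defining $X_E$, truncated to $|\gamma|\le U$. By \cite[Lemmas
3.1 and 3.3 and the proof of Lemma 3.4]{Fi},
$$\lim_{U\to\infty}\limsup_{Y\to\infty}\frac1Y\int_0^Y
\bigl|e^{-(\beta_E-1)y}\cE(y)-X^{(U)}(y)\bigr|^2dy=0.$$
The mean over $\R$ of a continuous function on $\Omega$ is its Haar integral. Hence for
every Lipschitz function $f$, the mean of $f(e^{-(\beta_E-1)y}\cE(y))$ exists and equals
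$\E f(X_E)$. Apply this to $x_\pm$, and to Lipschitz minorants and majorants of
$\one_{x<0}$.
\end{proof}

In the rest of this section all curves satisfy the Riemann Hypothesis, so
$\rho_\gamma=\frac12+i\gamma$ and $m(0)=\ran(E)$. We put $\cL=\log N_E$,
$\cL_t=\cL+2\log(2+|t|)$ and
$$\cI[f]=\frac1{2\pi i}\Bigl(\int_{1-i\infty}^{1+i\infty}
-\int_{-1-i\infty}^{-1+i\infty}\Bigr)f(z)\,dz.$$
Whenever we evaluate $\cI[f]$ by the residues in $|\Re z|<1$, the function $f$ has a
Gaussian factor, and the contour is closed as usual along horizontal segments that stay away
from the poles.

\begin{lemma}\label{lem zeros}
Uniformly for $\Re z\ge1$,
\begin{equation}\label{eq G}
G(z):=\sum_{\gamma\in\R}m(\gamma)\frac z{z^2+\gamma^2}=\frac\cL2+\log z+O(1).
\end{equation}
Consequently $\sum_{|\gamma-t|\le1}m(\gamma)\ll\cL_t$ and
$m(t)\ll\cL_t/\sqrt{\log\cL_t}$ for all real $t$.
\end{lemma}

\begin{proof}
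Hadamard's factorization gives $G(z)=(\Lambda'/\Lambda)(E,1+z)$. So \eqref{eq G} follows
from Stirling's formula and the bound $(L'/L)(E,s)\ll1$ for $\Re s\ge2$. Since $G$ is odd,
$G(z)=\pm\cL_t/2+O(\log(2+|z-it|))$ on $\Re z=\pm1$. Thus for $\lambda\ge\frac12$,
$$\sum_\gamma m(\gamma)e^{-\lambda(\gamma-t)^2}
=\cI\bigl[G(z)e^{\lambda(z-it)^2}\bigr]
=\frac{\cL_t}{2\sqrt{\pi\lambda}}+O(e^\lambda).$$
Take $\lambda=1$, and then $\lambda=\frac12\log\cL_t$.
\end{proof}

We also record the effect of a progression. If $h$ is a Schwartz function and $\eta>0$,
Poisson summation bounds $|\sum_{t\in a+\eta\Z}\hat h(t)e^{ity}|$ by
$\frac{2\pi}\eta\sum_{k\in\Z}|h(y-2\pi k/\eta)|$. Hence
\begin{equation}\label{eq Poisson}
\E\Bigl|\sum_{t\in a+\eta\Z}\hat h(t)\chi_t\Bigr|^q
\le\Bigl(\frac\eta{2\pi}\Bigr)^{1-q}\int_\R|h(u)|^q\,du\qquad(0<q\le1).
\end{equation}

In the next three lemmas, $E_n$ is a sequence of curves, not necessarily distinct, with
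\begin{equation}\label{eq bounded}
\sup_n\E|X_{E_n}|<\infty.
\end{equation}
We write $m_n$ for the multiplicity function of $E_n$, and $F_n=X_{E_n}+1$. Implied
constants in these lemmas may depend on the sequence, but not on $n$. Note that
\begin{equation}\label{eq coeff}
\frac{m_n(t)}{\frac12+it}=\E[F_n\overline{\chi_t}]\ll1\qquad(t\in\R).
\end{equation}

We use two theorems from harmonic analysis. The first is Cohen's theorem (\cite{Co},
\cite[Chapter 3]{Ru}): an integer-valued Fourier--Stieltjes transform on a discrete abelian
group is a finite integer combination of indicator functions of cosets of subgroups. The
second is the inequality of McGehee, Pigno and Smith \cite{MPS}, extended to real
frequencies by Hudson and Leckband \cite{HL} (see also \cite[Theorem 1.1]{JKS}): for real
$t_1<\dots<t_K$ and complex $b_k$,
\begin{equation}\label{eq MPS}
\sum_{k=1}^K\frac{|b_k|}k\ll\E\Bigl|\sum_{k=1}^Kb_k\chi_{t_k}\Bigr|,
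\end{equation}
with an absolute implied constant.

\begin{lemma}\label{lem structure}
Assume \eqref{eq bounded}. After passing to a subsequence, there are $\epsilon>0$, integers
$J\ge0$ and $c_1,\dots,c_J$, and real numbers $a_{j,n}$ and $\eta_{j,n}>0$, with
$\eta_{j,n}\to0$ as $n\to\infty$, such that
$$d_n:=m_n-\sum_{j=1}^Jc_j\one_{a_{j,n}+\eta_{j,n}\Z}$$
is nonzero at only $O(1)$ points of $[-\epsilon,\epsilon]$.
\end{lemma}

\begin{proof}
Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers. ``Almost all $n$''
will mean all $n$ in some member of $\mathcal U$. Let $\fG$ be the ordered abelian group of
real sequences $t=(t_n)$ with $\lim_{\mathcal U}t_n=0$, two sequences being identified if
they agree for almost all $n$. By \eqref{eq coeff}, the function
$$M(t):=\lim_{\mathcal U}m_n(t_n)
=\tfrac12\lim_{\mathcal U}\E[(F_n)_+\overline{\chi_{t_n}}]
-\tfrac12\lim_{\mathcal U}\E[(F_n)_-\overline{\chi_{t_n}}]$$
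is integer-valued, and is a difference of two positive definite functions on the discrete
group $\fG$. By the theorems of Bochner and Cohen, it is a finite integer combination of
indicator functions of cosets in $\fG$. We have to show that these cosets can be taken to
come from progressions.

Call $f:\fG\to\Z$ \emph{internal} if there are functions $f_n:\R\to\Z$ of locally finite
support such that, for each $t\in\fG$, we have $f(t)=f_n(t_n)$ for almost all $n$. Thus $M$
is internal. Integer combinations, products and translates of internal functions are
internal, and so is the indicator function of the support of an internal function. For
$0\le\eta\in\fG$, the subgroup
$$\langle\eta\rangle:=\{t\in\fG:t_n\in\eta_n\Z\text{ for almost all }n\}$$
has an internal indicator function.

\emph{Step 1: if $H\subset\fG$ is a subgroup and $\one_H$ is internal, then
$H=\langle\eta\rangle$ for some $\eta$.} We may assume $H\neq0$. There are locally finite
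sets $A_n\subset\R$ such that an element $t\in\fG$ lies in $H$ exactly when $t_n\in A_n$ for
almost all $n$. For almost all $n$ the set $A_n$ contains $0$ and has a least positive
element $\eta_n$, and $\eta=(\eta_n)$ is the least positive element of $H$. Suppose that
$\langle\eta\rangle\not\subset H$. Then for almost all $n$ there is a least integer
$k_n\ge1$ with $k_n\eta_n\notin A_n$, and $(k_n\eta_n)\in\fG\setminus H$. But
$((k_n-1)\eta_n)$ and $\eta$ both lie in $H$, a contradiction. So
$\langle\eta\rangle\subset H$, and division with remainder by $\eta_n$ gives equality.

\emph{Step 2.} Call a function $\fG\to\Z$ \emph{$H$-finite} if it is invariant under the
subgroup $H$ and supported on finitely many of its cosets. We claim that an internal
function $f=f_1+\dots+f_s$, where $f_i$ is $H_i$-finite, is an integer combination of
indicator functions of cosets of groups $\langle\eta\rangle$. We use induction on $s$, the
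case $s=0$ being trivial. The manipulations are of a kind familiar from the study of the
coset ring \cite[Chapter 4]{Ru}.

Write $H\preceq H'$ if $H\cap H'$ has finite index in $H$. This is a preorder. If $i\ne j$
and $H_i\preceq H_j\preceq H_i$, then $f_i+f_j$ is $(H_i\cap H_j)$-finite and $s$ can be
reduced. We may therefore assume that this does not happen, that $f_1\ne0$, and that $H_1$
is minimal for $\preceq$. Then each $H_i$ with $i>1$ has infinite image in $\fG/H_1$. A
nonzero finitely supported function on $\fG/H_1$ has a finite stabilizer. Writing $\tau_h$
for translation by $h$, we can thus choose $h_i\in H_i$ successively so that
$$f':=\prod_{i>1}(1-\tau_{h_i})f=\prod_{i>1}(1-\tau_{h_i})f_1\ne0.$$
The function $f'$ is internal, and its support $A$ is a finite union of cosets $g_k+H_1$.
The stabilizer of $A$ is $H=\bigcap_k(A-g_k)$. It contains $H_1$ with some finite index
$q$, and $\one_H$ is internal. By Step 1, $H=\langle\eta\rangle$. Hence $H_1$ contains
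$qH=\langle q\eta\rangle$, which has finite index in $H$. So $f_1$ is
$\langle q\eta\rangle$-finite, and in particular internal. The claim follows on applying the
induction hypothesis to $f-f_1$.

\emph{Step 3.} We now have $M=\sum_jc_j\one_{a_j+\langle\eta_j\rangle}$. Consider the
supports of the functions $m_n-\sum_jc_j\one_{a_{j,n}+\eta_{j,n}\Z}$. If their distances
from $0$ tended to $0$ along $\mathcal U$, then their points nearest to $0$ would define an
element of $\fG$ at which the identity for $M$ fails. Hence there is an $\epsilon>0$ such
that these functions vanish on $[-\epsilon,\epsilon]$ for almost all $n$. The terms with
$\eta_j=0$ are supported on single points, and we leave them in $d_n$. For the other terms
$\eta_{j,n}>0$ for almost all $n$ and $\lim_{\mathcal U}\eta_{j,n}=0$, so a subsequence has
the required properties.
\end{proof}

We keep this subsequence and this notation.

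\begin{lemma}\label{lem growth}
There is a constant $C$ such that $\sum_{|\gamma|\le T}|d_n(\gamma)|\le e^{CT}$ for all $n$
and all $T\ge1$.
\end{lemma}

\begin{proof}
Fix a smooth function $v$ supported in $[\frac12,3]$ and equal to $1$ on $[1,2]$, and let
$T\ge\epsilon$. By scaling, $v(t/T)$ and $(\frac12+it)v(t/T)$ are Fourier transforms of
Schwartz functions of $L^1$ norm $O(1)$ and $O(1+T)$ respectively. We apply
\eqref{eq Poisson} with $q=1$ to the first, and convolve $F_n$ with the second. This gives
$$\E\Bigl|\sum_\gamma d_n(\gamma)v(\gamma/T)\chi_\gamma\Bigr|\ll1+T.$$
Let $\nu(T)$ be the number of points of $(0,T]$ at which $d_n\ne0$. List the points of
$(0,3T]$ at which $d_n\neq0$ in increasing order. Those with index $\nu(T)<k\le\nu(2T)$
have coefficients of modulus at least $1$ in the last sum. So \eqref{eq MPS} gives
$$\log\frac{\nu(2T)+1}{\nu(T)+1}\le\sum_{\nu(T)<k\le\nu(2T)}\frac1k\ll1+T.$$
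We have $\nu(\epsilon)\ll1$ by Lemma \ref{lem structure}. Summing over
$T=\epsilon,2\epsilon,4\epsilon,\dots$ shows that $\log(\nu(T)+1)\ll T$ for $T\ge1$. Negative
$\gamma$ are treated in the same way. Finally, $d_n(\gamma)\ll1+|\gamma|$ by
\eqref{eq coeff}.
\end{proof}

\begin{lemma}\label{lem key}
Assume \eqref{eq bounded}. There are $c>0$ and a probability density $\phi$ on $\R$ with
$\int\phi(u)e^{|u|}du<\infty$ such that, along a subsequence,
$$\P[X_{E_n}*\phi\le-1]\ge c.$$
\end{lemma}

\begin{proof}
Let $G_n$ be the function \eqref{eq G} for $E_n$, and put
$$D_n(z)=G_n(z)-\sum_{j=1}^J\frac{\pi c_j}{\eta_{j,n}}
\coth\frac{\pi(z-ia_{j,n})}{\eta_{j,n}}.$$
The poles of $D_n$ are simple and purely imaginary, and the residue at $i\gamma$ is
$d_n(\gamma)$. Since $\eta_{j,n}\ll1$, we get from \eqref{eq G} that for both signs
\begin{equation}\label{eq D}
\pm D_n(\pm z)=\Delta_n+\log z+O(1)\qquad(\Re z\ge1),
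\end{equation}
where $\Delta_n=\frac12\log N_{E_n}-\pi\sum_jc_j/\eta_{j,n}$. By \eqref{eq D} and Lemma
\ref{lem growth},
$$\frac{\Delta_n}{\sqrt\pi}+O(1)=\cI\bigl[D_n(z)e^{z^2}\bigr]
=\sum_\gamma d_n(\gamma)e^{-\gamma^2}\ll1.$$
Thus $\Delta_n\ll1$, and $D_n(z)\ll\log(2+|z|)$ for $|\Re z|\ge1$, uniformly in $n$. Next,
$$\cI\Bigl[\frac{D_n(z)e^{z^2}}{z+\frac12}\Bigr]
=e^{1/4}D_n(-\tfrac12)+\sum_\gamma\frac{d_n(\gamma)e^{-\gamma^2}}{\frac12+i\gamma},$$
and therefore $D_n(-\frac12)\ll1$ as well.

For $x\ge2$ and $0\le\sigma\le1$ let
$$k_\sigma(z)=\frac{xe^{\sigma z^2}}{(z+\frac12)(z+x)}.$$
If $\sigma>0$, the residue theorem and the bound for $D_n(-\frac12)$ give
$$\sum_\gamma d_n(\gamma)k_\sigma(i\gamma)=\cI[D_nk_\sigma]+O(1),$$
uniformly in $x$, $\sigma$ and $n$. For fixed $x$ we have $\cI[D_nk_\sigma]\to\cI[D_nk_0]$
as $\sigma\to0$, uniformly in $n$, by dominated convergence. To evaluate the limit, move the
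right-hand line to the right and the left-hand line to the left. Only the pole at $z=-x$ is
crossed, so by \eqref{eq D}
$$\cI[D_nk_0]=\frac{xD_n(-x)}{x-\frac12}=-\log x+O(1).$$
We may therefore fix $x$ large, and then $\sigma>0$ small, so that the functions
$$Y_n:=\sum_\gamma d_n(\gamma)k_\sigma(i\gamma)\chi_\gamma$$
satisfy $\Re Y_n(0)\le-2$ for all $n$.

By Lemma \ref{lem growth} these series converge absolutely, uniformly in $n$. Hence there
are $T,\theta>0$, independent of $n$, such that $\Re Y_n(\omega)\le-1$ whenever
$|\chi_\gamma(\omega)-1|\le\theta$ for all $\gamma\in[-T,T]$ with $d_n(\gamma)\ne0$. There
are at most $e^{CT}$ such $\gamma$. By the pigeonhole principle, the set of these $\omega$
has measure at least $2c:=\lceil2\pi/\theta\rceil^{-e^{CT}}$.

Let $\phi$ be the probability density with $\hat\phi(t)=xe^{-\sigma t^2}/(x+it)$. It is the
convolution of $xe^{-xu}\one_{u>0}$ with a Gaussian, so $\int\phi(u)e^{|u|}du<\infty$.
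Comparing Fourier coefficients, we find that
$$X_{E_n}*\phi=-1+Y_n+Z_n,\qquad
Z_n=\sum_{j=1}^Jc_j\sum_{t\in a_{j,n}+\eta_{j,n}\Z}k_\sigma(it)\chi_t.$$
The function $t\mapsto k_\sigma(it)$ is a fixed Schwartz function and $\eta_{j,n}\to0$. So
\eqref{eq Poisson} with $q=\frac12$ gives $\E|Z_n|^{1/2}\to0$. For large $n$ we thus have
$\P[|Z_n|>1]\le c$, and the lemma follows.
\end{proof}

It remains to pass from the measure of $\{X_E<0\}$ to the integral of $X_E$ over this set.
We use the Calder\'on--Zygmund stopping time, as in the theory of bounded mean oscillation
\cite{JN}.

\begin{lemma}\label{lem BMO}
With an absolute implied constant, $\E(X_E)_-\ll1+\cL\,\P[X_E<0]$.
\end{lemma}

\begin{proof}
Put $f=\sum_{|\gamma|\le\cL^4}m(\gamma)\chi_\gamma/\rho_\gamma$. Lemma \ref{lem zeros} gives
$\|X_E+1-f\|_2^2\ll\cL^{-2}$. Hence
$$\E(X_E)_-\le\E f_-+O(1),\qquad\P[f<0]\le\P[X_E<0]+O(\cL^{-2}),$$
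and it suffices to prove that $\E f_-\ll\cL\,\P[f<0]$.

Fix $\omega\in\Omega$ and write $g(y)=f(\omega+y)=\sum_\gamma b_\gamma e^{i\gamma y}$. By
Lemma \ref{lem zeros}, $\sum_{k\le|\gamma|\le k+1}|b_\gamma|\ll\cL/(k+1)$ for $k\geq 0$. Let
$I$ be an interval of length $\lambda\le1$, and let $g_I$ be the mean of $g$ on $I$. The part
of $g$ with $|\gamma|\le1/\lambda$ has derivative $O(\cL/\lambda)$, so it varies by $O(\cL)$
on $I$. When $\lambda=1$ this part is itself $O(\cL)$. For the other part, majorize $\one_I$
by a nonnegative function of integral $O(\lambda)$ whose Fourier transform is supported in
$[-1/\lambda,1/\lambda]$. Expanding the square shows that the mean square of this part on $I$
is
$$\ll\sum_{j\ge1}\Bigl(\sum_{j/\lambda<|\gamma|\le(j+1)/\lambda}|b_\gamma|\Bigr)^2
\ll\sum_{j\ge1}\frac{\cL^2}{j^2}\ll\cL^2.$$
So there is a number $A\asymp\cL$, independent of $\omega$, with
$$|g_{[0,1]}|\le A,\qquad\int_I|g-g_I|\le A|I|\quad\text{for all intervals }I\subset[0,1].$$

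Consider the maximal dyadic intervals $I\subset[0,1]$ with $g_I<-2A$. Comparison with the
parent interval gives $g_I\ge-4A$, and so $\int_Ig_-\le5A|I|$. By Markov's inequality, $g<0$
on at least half of $I$. Outside these intervals $g\ge-2A$ almost everywhere. Therefore
$$\int_0^1g_-\le10A\,\mathrm{meas}\{y\in[0,1]:g(y)<0\}.$$
Now average over $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm density}]
If the theorem is false, we may pass to a subsequence on which the rank is bounded. Write
$X=X_{E_n}$, $\cL=\log N_{E_n}$, $B=\{X<0\}$ and $p=\P[B]$. By Lemma \ref{lem explicit} and
the hypothesis, $p\ll1/\cL$. Lemma \ref{lem BMO} then gives
$\E|X|=\E X+2\E X_-\ll1$, which is \eqref{eq bounded}. By Lemma \ref{lem key}, along a
subsequence,
\begin{equation}\label{eq lower}
\E\bigl[(X_-*\phi)^{1/2}\bigr]\ge c.
\end{equation}

Let $T=\cL(\log\cL)^{-1/4}$, and let $\psi$ be the Gaussian density with
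$\hat\psi(t)=e^{-t^2/T^2}$. By Lemma \ref{lem zeros},
$$\|X-X*\psi\|_2^2\ll\sum_{k\ge1}\frac{\cL_k^2}{\sqrt{\log\cL_k}}\min(T^{-2},k^{-2})
\ll\frac{\cL^2}{T\sqrt{\log\cL}}=T.$$
Put $W=|X|*e^{-|\cdot|}$. Then $\E W\ll1$ and $W(\omega-u)\le e^{|u|}W(\omega)$. Since
$\psi(u)\ll Te^{-|u|}$, we have $X_-\ll TW\one_B+|X-X*\psi|\one_B$. With
$\phi^*(u)=\phi(u)e^{|u|}$, it follows that
$$X_-*\phi\ll TW\cdot(\one_B*\phi^*)+\bigl(|X-X*\psi|\one_B\bigr)*\phi.$$
Take square roots and expectations. By \eqref{eq lower} and the Cauchy--Schwarz inequality,
$$1\ll(Tp\,\E W)^{1/2}+\bigl(p^{1/2}\|X-X*\psi\|_2\bigr)^{1/2}
\ll(Tp)^{1/2}+(Tp)^{1/4}.$$
This is impossible, since $Tp\ll(\log\cL)^{-1/4}\to0$.
\end{proof}

\section{Proof of the sufficient condition for the area (Theorem \ref{thm area})}

We first deduce the Riemann Hypothesis from the bias. This is a classical application of
Landau's theorem; see \cite{Jo,Su} for criteria of the same kind.

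\begin{lemma}\label{lem Landau}
If \emph{NR($E$)} holds and $\alpha(E)>\frac12$, then $\beta_E=1$.
\end{lemma}

\begin{proof}
The function $I(Y)=\int_0^Y\cE(y)\,dy$ is positive for large $Y$. Put
$P(z)=\sum_pa_p(E)p^{-1-z}$. For $\Re z>\frac12$,
$$\int_0^\infty I(y)e^{-zy}\,dy=\frac1z\,\frac d{dz}\Bigl(\frac{P(z)}{z+\frac12}\Bigr).$$
By Hasse's bound, $\log L(E,1+z)-P(z)$ extends holomorphically to $\Re z>0$. Suppose that
$\beta_E>1$. The right-hand side then extends holomorphically to $\Re z>\beta_E-1$ and, by
NR($E$), to a disc around $\beta_E-1$. Landau's theorem \cite[Lemma 15.1]{MV} states that the
Laplace transform of an eventually nonnegative function is singular at its abscissa of
convergence. Hence the integral converges for $\Re z>\sigma_0$, for some
$0<\sigma_0<\beta_E-1$. So $P$ extends holomorphically to this half-plane, and $L(E,1+z)$ has
no zeros there. This contradicts the definition of $\beta_E$.
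\end{proof}

\begin{proof}[Proof of Theorem \ref{thm area}]
By Lemma \ref{lem Landau}, the Riemann Hypothesis holds for large $n$. Suppose that the rank
is bounded on a subsequence, and write $X=X_{E_n}$. By Lemma \ref{lem explicit},
$$(2\alpha(E_n)-1)\,\E|X|=\E X=2\ran(E_n)-1.$$
Thus \eqref{eq bounded} holds on this subsequence, and $\E X_-=(1-\alpha(E_n))\E|X|\to0$. On
the other hand, Lemma \ref{lem key} gives $\E X_-=\E[X_-*\phi]\ge c$ for infinitely many of
these $n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $\beta_E=1$ and $\mu=2\ran(E)-1>0$. The variance of $X_E$ is
$V=2\sum_{\gamma>0}m(\gamma)^2/|\rho_\gamma|^2$. Chebyshev's inequality (as in
\cite[Lemma 2.7]{Fi}) and the inequality $x_-\le(x-\mu)^2/(4\mu)$ give
\begin{equation}\label{eq Chebyshev}
1-\underline\delta(E)\le\frac V{\mu^2},\qquad1-\alpha(E)\le\frac V{4\mu^2}.
\end{equation}
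Under BM we have $V\ll\log N_E$ by Lemma \ref{lem zeros}, which proves the first
implication. The second is Theorem \ref{thm area}.
\end{proof}

\section{Proof of the equivalence (Theorem \ref{thm equiv})}

Hypothesis WI does not determine the law of $X_E$. In place of a central limit theorem, we
test $X_E$ against a Riesz product formed from the independent zeros, as in the classical
theory of Sidon sets \cite[\S5.7]{Ru}. The characters $\chi_\gamma$ with $\gamma\in\cD$ are
independent and uniform on the unit circle. We use H\"older's inequality in the form
\begin{equation}\label{eq Holder}
\E|UZ|\le\|U\|_1^{1/2}\|U\|_2^{1/2}\|Z\|_4.
\end{equation}

\begin{lemma}\label{lem Riesz}
Assume \emph{WI($E,\kappa$)}, and write $X=X_E$, $r=\ran(E)$ and $\cL=\log N_E$. If
$\beta_E>1$, then $\E X_-\gg\kappa\|X\|_2>0$. If $\beta_E=1$ and $N_E$ is large in terms of
$\kappa$, then the variance $V$ of $X$ satisfies $V\asymp_\kappa\cL$, and
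$$\E X_-\ge\|X\|_2\exp\bigl(-C_\kappa(1+r^2/\cL)\bigr).$$
\end{lemma}

\begin{proof}
Suppose that $\beta_E>1$. Then $X\ne0$, and $\E X=0$ by NR($E$). The function
$Z=2\Re\sum_{\gamma\in\cD}\chi_\gamma/\rho_\gamma$ satisfies
$\E[XZ]\ge\|Z\|_2^2\ge\kappa\|X\|_2^2$, and $\|Z\|_4\ll\|Z\|_2$ by independence. So
\eqref{eq Holder} gives $2\E X_-=\|X\|_1\gg\|Z\|_2^2/\|X\|_2\ge\kappa\|X\|_2$.

Now let $\beta_E=1$, and allow constants to depend on $\kappa$. Lemma \ref{lem zeros} gives
$r=o(\cL)$, so \eqref{eq G} at $z=1$ shows that $V\gg\cL$. By WI and Lemma \ref{lem zeros},
$$\cL\ll V\ll\sum_{\gamma\in\cD}|\rho_\gamma|^{-2}\ll\cL.$$
The terms with $\gamma>H$ contribute $O((\cL+\log H)/H)$. Hence for some $H=H(\kappa)$, the
set $\cD'=\cD\cap(0,H]$ satisfies $|\cD'|\ll\cL$ and
$\sum_{\gamma\in\cD'}|\rho_\gamma|^{-1}\gg\cL$. For $0<b\le1$ put
$$R=\prod_{\gamma\in\cD'}
\Bigl(1-b\,\Re\frac{|\rho_\gamma|\chi_\gamma}{\rho_\gamma}\Bigr)\ge0.$$
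Independence gives $\E R^4=(1+3b^2+\frac38b^4)^{|\cD'|}\le\exp(O(b^2\cL))$. When $R$ is
expanded, the frequencies $\pm\gamma_1\pm\dots\pm\gamma_k$ are all distinct. Those with $k$
terms lie in $[-kH,kH]$ and have coefficients of modulus $(b/2)^k$. Thus, for some $c>0$,
\begin{align*}
\E[XR]&=2r-1-b\sum_{\gamma\in\cD'}\frac{m(\gamma)}{|\rho_\gamma|}
+O\Bigl(\sum_{k\ge2}\Bigl(\frac b2\Bigr)^k\sum_{|\gamma|\le kH}m(\gamma)\Bigr)\\
&\le2r-cb\cL+O(b^2\cL).
\end{align*}
We have $\|X\|_2\ll r+\sqrt\cL$. Take $b=C(r+\sqrt\cL)/\cL$ with $C=C(\kappa)$ large. Then
$b=o(1)$, and $\E[XR]\le-\|X\|_2$ for large $N_E$. By \eqref{eq Holder},
$$\|X\|_2\le\E[X_-R]\le(\E X_-)^{1/2}\|X\|_2^{1/2}\exp(O(b^2\cL)),$$
which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm equiv}]
Suppose that the Riemann Hypothesis holds for large $n$ and that
$\ran(E_n)/\sqrt{\log N_{E_n}}\to\infty$. Then all three measures of bias tend to $1$, by
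\eqref{eq Chebyshev} and the bound for $V$ in Lemma \ref{lem Riesz}.

For the converse, put $\vartheta_n=\E(X_{E_n})_-/\|X_{E_n}\|_2$. By Lemma \ref{lem explicit}
and the Cauchy--Schwarz inequality,
$\vartheta_n^2\le1-\overline\delta(E_n)\le1-\underline\delta(E_n)$. If $\alpha(E_n)>\frac12$,
then Lemmas \ref{lem Landau} and \ref{lem explicit} give $\vartheta_n\le1-\alpha(E_n)$. So
each of the three conditions forces $\vartheta_n\to0$. By Lemma \ref{lem Riesz},
$\beta_{E_n}=1$ for large $n$ and $\ran(E_n)^2/\log N_{E_n}\to\infty$.
\end{proof}

\appendix
\section{Comparison with hypothetical configurations of zeros}\label{appendix}

Call an even function $m:\R\to\Z_{\ge0}$ with $\sum_\gamma m(\gamma)/(1+\gamma^2)<\infty$ a
\emph{configuration of level $\cL$} if it satisfies \eqref{eq G} with an absolute implied
constant. Attach to it the random variable
$X=-1+\sum_\gamma m(\gamma)\chi_\gamma/(\frac12+i\gamma)$. Once the Riemann Hypothesis and
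Lemma \ref{lem explicit} are granted, the proofs of Theorems \ref{thm density} and
\ref{thm area} use only that the zeros form a configuration of level $\log N_E$. The examples
below show the limits of this information. We do not claim that they come from $L$-functions.

\begin{proposition}
For all large $\cL$, each of the following holds for some configuration of level $\cL$.
\begin{enumerate}
\item[(i)] $m(0)=r$ is any prescribed integer in $[1,\cL/\log\cL]$, and
$\E X_-/\E|X|\ll1/r$.
\item[(ii)] $m(0)=\lfloor\cL/\log\cL\rfloor$ and $\P[X\ge0]=\frac12+o(1)$.
\item[(iii)] $m(0)=0$ and $\P[X\le0]\ll(\log\cL)^8/\cL$.
\end{enumerate}
\end{proposition}

\begin{proof}
We combine two kinds of blocks. The \emph{lattice} $\ell_P=\one_{(2\pi/P)\Z}$ contributes
$\frac P2\coth\frac{Pz}2$ to $G(z)$, and this is $\frac P2+O(Pe^{-P})$ for $P\ge1$ and
$\Re z\ge1$. To $X$ it contributes the positive $P$-periodic function given by
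$$F_P(y)=\frac{Pe^{-y/2}}{1-e^{-P/2}}\qquad(0<y<P).$$

Next, let $\varrho$ be a positive even function of at most logarithmic growth, bounded away
from $0$. Choose linearly independent numbers $\gamma_k>0$ with
$k-1<\int_0^{\gamma_k}\varrho<k$. The \emph{generic block} of density $\varrho$ is the
indicator function of $\{\pm\gamma_k:k\ge1\}$. By partial summation it contributes
$\int_\R\varrho(t)z(z^2+t^2)^{-1}dt+O(1)$ to $G(z)$. This integral equals $\pi$ for
$\varrho=1$, and $\log(z+2)$ for $\varrho_0(t)=\frac1{2\pi}\log(4+t^2)$. To $X$ the block
contributes a sum $X'$ of independent symmetric variables.

(i) Add $r\ell_{\cL/r}$ to a generic block of density $\varrho_0$. Then \eqref{eq G} holds,
because $\cL e^{-\cL/r}\le1$. Since $X\ge-1+X'$, we have $\E X_-\ll1$, while $\E|X|\ge2r-1$.

(ii) Start from (i) with $r=\lfloor\cL/\log\cL\rfloor$. Move the $k$-th positive lattice
point by less than $2^{-k}/r$, keeping its multiplicity and the symmetry, so that all
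distinct positive points become linearly independent. This preserves \eqref{eq G}. Now
$X-\E X$ is a sum of independent variables bounded by $4r$, of total variance
$\gg r^2\log\cL$, and $\E X=2r-1$. The claim follows from Lindeberg's theorem.

(iii) Let $K=\lceil(\log\cL)^3\rceil$ and $s=\lceil2\log\cL\rceil$. Let $p_1,\dots,p_s$ be
the first $s$ primes and $M$ their product. Define $P$ by
$$KP\Bigl(s-1-\sum_i\frac1{p_i}\Bigr)+2\pi K^{3/2}=\cL,$$
so that $P\asymp\cL/(Ks)$ and $P\le M$. Put
$$m_1=K\Bigl((s-1)\ell_P-\sum_i\ell_{P/p_i}+\ell_{P/M}\Bigr).$$
Its value at $2\pi k/P$ is $K(\#\{i:p_i\nmid k\}-1+\one_{M\mid k})$, which is nonnegative and
vanishes at $k=0$. Let $A$ be the set of points within $\frac12K^{-1/2}$ of $(2\pi M/P)\Z$.
Add to $m_1$ a generic block of density $\varrho_0+K^{3/2}(1-\one_A)$. By Taylor's theorem,
$K^{3/2}\int_Az(z^2+t^2)^{-1}dt$ differs by $O(1)$ from the contribution of $K\ell_{P/M}$ to
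$G(z)$. So \eqref{eq G} holds, by the choice of $P$.

We have $F_P\ge0$, and $F_{P/M}\ge\frac32$ because $P/M\le1$. Also
$\sum_iF_{P/p_i}\le\frac12$ outside a set of measure
$$\ll\sum_i\frac{p_i\log\cL}P\ll\frac{(\log\cL)^8}\cL.$$
Outside this set $X\ge K-1+X'$. The variance of $X'$ is $O(K^{3/2})$, so Hoeffding's
inequality gives $\P[X'\le1-K]\le\exp(-c\sqrt K)\le1/\cL$ for large $\cL$.
\end{proof}

\end{document}
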